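\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{exmp}[theorem]{Example}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\one}{\mathbf 1}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fS}{\mathfrak S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cV}{\mathcal V}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Dense Fermat over arbitrary finite rings]{Generalised Fermat equations in dense variables over arbitrary finite rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{11B30 (primary); 11D41, 11P05, 11T23 (secondary)}
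\keywords{Generalised Fermat equations, supersaturation, finite rings, maximal correlation}

\begin{abstract}
Chow, Lim and Mudgal found the density that forces a set to contain solutions to a generalised Fermat equation, in finite fields of large characteristic and modulo rough integers with boundedly many prime factors. We extend their theorems to all finite commutative rings of rough order, except for an explicit family of ternary equations, where the extension is false. We obtain a square-root error term, which is best possible up to logarithms, and the optimal order of supersaturation. We also find the threshold in small characteristic. The proofs use an inverse theorem that is uniform in the number of prime factors, Kneser's theorems, and a stability argument.
\end{abstract}

\maketitle

\section{Introduction}

How dense must a subset of a finite ring be before it contains a solution to a given diagonal equation? The model case is
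\begin{equation}\label{model}
x+y=z^2
\end{equation}
over $\F_p$. Csikv\'ari, Gyarmati and S\'ark\"ozy \cite{CGS} constructed solution-free sets of density about $1/8$, and Lindqvist \cite{Lin} showed that the equation is nevertheless partition regular. Chow, Lim and Mudgal \cite{CLM} then proved that a solution-free set has at most $p/8+o(p)$ elements. Our results show that the second-order term is $p^{1/2+o(1)}$.

\begin{corollary}\label{cormodel}
Let $p$ be a large prime, and let $M(p)$ be the largest size of a subset of $\F_p$ with no solution to \eqref{model}. Then
\[
\sqrt p\ll M(p)-p/8\ll \sqrt p\,(\log p)^2 .
\]
\end{corollary}

We turn to the general problem. Fix positive integers $i_1<\dots<i_r$, an integer $s\ge3$, and a partition $[s]=I_1\cup\dots\cup I_r$ with $|I_j|=k_j\ge1$. For $n\in I_j$, put $j(n)=j$ and $e_n=i_j$. Let $R$ be a non-zero finite commutative ring with identity, let $c_1,\dots,c_s\in R^\times$, and let $u\in R$. We seek solutions $\mathbf x\in A^s$ to
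\begin{equation}\label{main}
c_1x_1^{e_1}+\dots+c_sx_s^{e_s}=u,
\end{equation}
where $A\subseteq R$ has density $d(A)=|A|/|R|$. Put
\[
\theta=\prod_{1\le j\le r}\frac1{rk_j}.
\]
By \cite[Theorems 1.2 and 1.4]{CLM}, the condition $d(A)\ge\theta+\kappa$ guarantees at least $\eps|R|^{s-1}$ solutions in two situations. In the first, $R$ is a field whose characteristic is large in terms of $\kappa$, and $\eps$ depends on $\kappa$. In the second, $R=\Z/N\Z$ with $N=p_1^{m_1}\cdots p_t^{m_t}$ and $t,m_1,\dots,m_t\le\Omega$, the primes are large in terms of $\kappa$ and $\Omega$, and $\eps$ depends on both.

Our main theorem applies to every $R$. Let $p$ be the least prime factor of $|R|$. For a maximal ideal $\fm$, let $q_\fm=|R/\fm|$, and let $q=\min_\fm q_\fm\ge p$. Define
\[
\fS=\prod_\fm \frac{\#\{\text{solutions to \eqref{main} over }R/\fm\}}{q_\fm^{s-1}},
\qquad
\Sigma=\begin{cases}\sum_\fm q_\fm^{-2},& s\ge4,\\[2pt] \sum_\fm q_\fm^{-1},& s=3.\end{cases}
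\]
If $R$ is reduced, then $\fS|R|^{s-1}$ is the total number of solutions. We call the exponents \emph{degenerate} if $s=3$ and $e_1,e_2,e_3$ are not pairwise coprime. Put $\Sigma^*=\Sigma$ in that case, and $\Sigma^*=0$ otherwise. Finally, let
\[
\Delta=\frac1p+\frac{(\log p)^r}{\sqrt q}+\Sigma^*.
\]

\begin{theorem}\label{thm1}
There are $c,C>0$, depending only on the exponents, with the following property. If $\kappa\ge C\Delta$ and $d(A)\ge\theta+\kappa$, then \eqref{main} has at least
\[
c\,\kappa^{s-1+C\Sigma}\,\fS\,|R|^{s-1}>0
\]
solutions $\mathbf x\in A^s$.
\end{theorem}

The factor $\kappa^{C\Sigma}$ is $\gg1$ whenever $\Sigma\ll\kappa$. Using \eqref{weil} below to estimate $\fS$, we obtain the following for the rings studied in \cite{CLM}.

\begin{corollary}\label{corrings}
Let $C$ be large in terms of the exponents, and let $d(A)\ge\theta+\kappa$.
\begin{enumerate}
\item[(a)] If $R=\F_q$ and $\kappa\ge C(p^{-1}+q^{-1/2}(\log p)^r)$, then there are $\gg(\kappa q)^{s-1}$ solutions in $A^s$.
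\item[(b)] Let $R=\Z/N\Z$ and $\kappa\ge Cp^{-1/2}(\log p)^r$. If $s\ge5$, or if $N$ has at most $\sqrt p$ distinct prime factors, then there are $\gg(\kappa N)^{s-1}$ solutions in $A^s$. For any $N$, there are $\gg\fS(\kappa N)^{3}$ solutions if $s=4$, and there is a solution if $s=3$ and the exponents are pairwise coprime.
\end{enumerate}
\end{corollary}

This contains both theorems of \cite{CLM}, and the upper bound in Corollary \ref{cormodel}. For arbitrary rough $N$, the closest earlier result is that of Lim \cite{Lim}, who treated sums of $s\ge5$ elements of a relatively dense set of squares by means of a restriction estimate. Such estimates are not uniform in $N$ when $s\le4$.

If $p$ is bounded, then the threshold is affected by subgroups. Let
\[
\Theta(M)=\max\Big\{\prod_{j\le r}\frac{a_j}Q:\ Q\mid M,\ \ a_1,\dots,a_r\in\mathbb N,\ \ \sum_{j\le r}k_j(a_j-1)\le Q-2\Big\}.
\]

\begin{theorem}\label{thm2}
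For each $\kappa>0$ there is $\eps>0$, depending only on $\kappa$ and the exponents, with the following property. Suppose that the exponents are coprime to $|R|$ and that $q^{-1}+\Sigma^*\le\eps$. If $d(A)\ge\Theta(|R|)+\kappa$, then \eqref{main} has at least $\eps e^{-O(\Sigma)}\fS|R|^{s-1}>0$ solutions $\mathbf x\in A^s$.
\end{theorem}

In particular, this covers all large finite fields whose characteristic divides no exponent. Over such fields, Soe and Souza \cite{SS} recently reduced the case $r=1$, $u=0$ to a linear problem, up to an error $o(1)$. Their work, like \cite{CLM}, builds on the wrappers of Semchankau \cite{Sem}; see also Shao \cite{Shao}.

The next four examples show that little can be improved. As in \cite{CLM}, optimality refers to the least favourable coefficients.

\begin{exmp}\label{exsub}
The threshold $\Theta(|R|)$ is attained in every ring. Take $Q,a_1,\dots,a_r$ as in its definition, and an additive surjection $\varphi:R\to H$ with $|H|=Q$. As in \cite{EKP}, write $H$ as a product of cyclic groups and label its elements $0,\dots,Q-1$ in mixed radix. The label of a sum is then at most the sum of the labels. Let $W_j$ consist of the elements with labels below $a_j$, and let $h$ have label $Q-1$. As $\mathbf t$ ranges over $H^r$, the set
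\[
A=\{x:\varphi(x^{i_j})\in t_j+W_j\ (1\le j\le r)\}
\]
has average density $\prod_j(a_j/Q)$. It has no solution to \eqref{main} if every $c_n=1$ and $\varphi(u)=h+\sum_jk_jt_j$.

When $rk_1\cdots k_r\mid p+1$, we may take $Q=p$ and $a_j=(p+1)/(rk_j)$. This gives density $\theta(1+1/p)^r$, so the term $1/p$ in $\Delta$ is needed. Now take $R=H=\F_p$ and $a_j=\lceil(1+\kappa/\theta)p/(rk_j)\rceil$, with $\kappa\ge1/p$ small. We get a set of density at least $\theta+\kappa$ with $O((\kappa p)^{s-1})$ solutions, so the power $\kappa^{s-1}$ is optimal.
\end{exmp}

\begin{exmp}
Here we prove the lower bound in Corollary \ref{cormodel}, which shows that a term of order $q^{-1/2}$ is needed. For $\xi,t\in\F_p$, the set
\[
A_{\xi,t}=\{x\in\F_p:\ \xi x-t\in(0,p/4),\ \ \xi x^2-2t\in(p/2,p)\}
\]
has no solution to \eqref{model}. Its average size is $p/8+O(1)$, since $(\xi,t)\mapsto(\xi x-t,\xi x^2-2t)$ is bijective for $x\ne0,2$. Expand the indicators of the two intervals as $\sum_hb_i(h)e_p(hy)$, and let $\chi$ be the Legendre symbol. Then
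\[
\Big|\E_{\xi,t}|A_{\xi,t}|\chi(\xi)e_p(2t)\Big|
=p^{-1/2}\Big|\sum_{h_1+2h_2=2}b_1(h_1)b_2(h_2)\sum_x\chi(h_1x+h_2x^2)\Big|\gg\sqrt p,
\]
as the inner sum is $p-1$ when $h_1=0$ and is bounded otherwise. Thus $|A_{\xi,t}|$ has mean absolute deviation $\gg\sqrt p$, and somewhere exceeds its mean by $\gg\sqrt p$.
\end{exmp}

\begin{exmp}
For degenerate exponents, roughness alone does not suffice at any density below $1$. Suppose that $k=\gcd(e_1,e_2)>1$. Let $N=p_1^2\cdots p_t^2$, for large distinct primes $p_i\equiv1\bmod k$, and let $g$ be a $k$th power modulo none of them. Consider
\[
x_1^{e_1}-gx_2^{e_2}+x_3^{e_3}=1,\qquad A=\{x\in\Z/N\Z:\ p_i\,\|\,x-1\text{ for some }i\}.
\]
If $x_3\in A$, then $p_i\,\|\,1-x_3^{e_3}$ for some $i$. However, if $p_i$ divides $x_1^{e_1}-gx_2^{e_2}$, then so does $p_i^2$. Hence there is no solution in $A^3$. By Dirichlet's theorem, $d(A)=1-\prod_i(1-p_i^{-1}+p_i^{-2})$ can be arbitrarily close to $1$, however large the primes are required to be.
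\end{exmp}

\begin{exmp}
When $s\le4$, the count need not be $\gg_\kappa N^{s-1}$. Let $N=p_1\cdots p_t$, for large distinct primes $p_i$. If $g$ is a quadratic non-residue modulo each $p_i$, then $x_1^2+x_2^2+x_3^2+gx_4^2=0$ has only $N^3\prod_i(1-p_i^{-1}+p_i^{-2})$ solutions in total.

Next let each $p_i\equiv1\bmod3$, and let $Nw(z)$ count the solutions to $x^2+y^3=z$. The factor of $w$ at $p_i$ is $1+O(p_i^{-1/2})$, with mean $1$ and variance $2(p_i-1)/p_i^2$. So $\E\sqrt w\le e^{-c\Sigma}$ for some $c>0$. The set $\{z:w(z)\le e^{-c\Sigma}\}$ therefore has density at least $1-e^{-c\Sigma/2}$ and at most $e^{-c\Sigma}N^2$ solutions, although $\fS=1$.
\end{exmp}

We do not determine the correct power of $\log p$ in $\Delta$, and our constants are ineffective.

\bigskip

The proof runs as follows. When $R$ has many maximal ideals, a random solution need not have uniformly distributed coordinates, so we begin by reweighting the solutions. For the resulting product measure we prove an inverse theorem, in which the only obstructions are the functions $\gamma(x^{e_n})$, for additive characters $\gamma$. Each of its Cauchy--Schwarz steps has an error governed by a maximal correlation. Over a product these errors are maximised rather than added, so the number of factors plays no role. The manoeuvres are reminiscent of those of Bhangale, Khot, Liu and Minzer \cite{BKLM}, whose inverse theorems have bounds depending on the size of the factors.

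We then pass to a compact limit group, following Szegedy \cite{Sze}, Tao \cite{Tao} and Griesmer \cite{Gri}. Kneser's theorems give Theorem \ref{thm2}, and show that a dense set with few solutions is close to a box. Finally, we show that if the set protrudes from this box, then it must have holes near the boundary that more than cancel the gain.

\subsection*{Organisation}
\S2 collects facts about character sums, maximal correlation and sumsets. The measure is constructed in \S3, and the inverse theorem is proved in \S4. Theorem \ref{thm2} and the stability statement are established in \S5, and Theorem \ref{thm1} in \S6.

\subsection*{Notation}
Implied constants depend only on the exponents. We write $\delta=q^{-1/2}$ and $\T=\mathbb R/\Z$. In \S\S2--6 the exponents are units in $R$ and $q$ is sufficiently large, as the hypotheses of both theorems ensure. Recall that $R$ is a product of local rings. When $R$ is local, $\fm$ is its maximal ideal, $\F$ is its residue field, and a bar or the symbol $\equiv$ refers to reduction modulo $\fm$. Averages $\E_x$ and densities are taken with respect to the uniform probability measure unless another is named.

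\section{Preliminaries}

\subsection{Character sums}
We use Weil's bounds for additive and multiplicative character sums \cite[Theorems 5.38 and 5.41]{LN}. For related estimates over finite rings, see Bergelson and Best \cite{BB}.

\begin{lemma}\label{charsum}
If $\gamma_1,\dots,\gamma_r$ are additive characters of $R$, not all trivial, then $\E_x\prod_j\gamma_j(x^{i_j})\ll\delta$.
\end{lemma}

\begin{proof}
The average factorises, so we may assume that $R$ is local. Let $k\ge0$ be least such that every $\gamma_j$ is trivial on $\fm^{k+1}$. If $k=0$, then Weil's bound applies. Otherwise, replace $x$ by $x+h$ and average over $h\in\fm^k$. The only $x$ that contribute are those for which $h\mapsto\prod_j\gamma_j(i_jx^{i_j-1}h)$ is trivial on $\fm^k/\fm^{k+1}$. The dual of this group is an $\F$-vector space, and the condition says that $\bar x$ is a root of a non-zero vector-valued polynomial of degree less than $i_r$. The average is thus at most $i_r/q$.
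\end{proof}

For the rest of this subsection, $R$ is local. A \emph{weight} is either the constant function $1$, or a function
\[
\nu(y)=\#\{x\in R:b+cx^e=y\}\qquad(b\in R,\ c\in R^\times,\ e\in\{i_1,\dots,i_r\}).
\]
In the latter case its \emph{centre} is $\bar b$; the constant function has no centre. The average $\bar\nu$ of $\nu$ over cosets of $\fm$ is the corresponding weight on $\F$. So $\bar\nu\ll1$, and the non-trivial Fourier coefficients of $\bar\nu$ are $O(\delta)$. By Hensel's lemma, $\nu=\bar\nu$ away from the centre. At the centre, $\nu$ may be very large.

Suppose that two weights $\nu,\nu'$, with parameters $c,e$ and $c',e'$, have the same centre. Put $g(\nu,\nu')=\sum_\chi\chi(\bar c/\bar c')$, summed over the multiplicative characters of $\F$ of order dividing $\gcd(e,e')$. This is a bounded non-negative integer. For any other two weights, put $g(\nu,\nu')=1$.

\begin{lemma}\label{three}
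If three weights $\nu_1,\nu_2,\nu_3$ do not all have the same centre, then
\[
\E\,\bar\nu_1\bar\nu_2\bar\nu_3=g(\nu_1,\nu_2)g(\nu_1,\nu_3)g(\nu_2,\nu_3)+O(\delta).
\]
If $g(\nu,\nu')=0$, then $\nu\nu'$ vanishes away from the common centre.
\end{lemma}

\begin{proof}
Away from the centre, $\bar\nu(y)=\sum_{\chi^e=1}\chi((y-\bar b)/\bar c)$. Expand, collect the characters belonging to each centre, and apply Weil's bound. If $\nu\nu'$ is non-zero away from the common centre, then $\bar c/\bar c'$ is a $\gcd(e,e')$th power, so $g(\nu,\nu')\neq0$.
\end{proof}

Let $\mathcal N_k(t)$ count the solutions in $\F^k$ to a diagonal equation formed from $k$ of our terms, with right-hand side $t$. Weil \cite{Weil} showed that
\begin{equation}\label{weil}
\mathcal N_k(t)=q^{k-1}+O(q^{(k-1)/2})\quad(t\ne0),\qquad \mathcal N_k(0)=q^{k-1}+O(q^{k/2}).
\end{equation}
Lemma \ref{three} adds that
\begin{equation}\label{binary}
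\mathcal N_2(t)=q(g+O(\delta)),
\end{equation}
where $g=1$ if $t\ne0$ or the two exponents are coprime, and where $g=0$ only if $(0,0)$ is the sole solution. A solution over $\F$ with a non-zero coordinate has exactly $|\fm|^{k-1}$ lifts to $R$: the other coordinates can be lifted freely, and they determine that one.

\subsection{Maximal correlation}
For random variables $X,Y$ taking finitely many values, let $\rho(X,Y)$ be the least $\rho$ such that
\[
|\E f(X)h(Y)-\E f(X)\,\E h(Y)|\le\rho\|f(X)\|_2\|h(Y)\|_2
\]
for all $f,h$. This is the second singular value of the conditional expectation operator. Write $\rho(X,Y\mid Z)$ for its maximum under conditioning on a value of $Z$. By Cauchy--Schwarz, if $f$ is a function of $(X,Z)$ and $h$ is a function of $(Y,Z)$, then
\begin{equation}\label{condcor}
\big|\E fh-\E\big[\E(f\mid Z)\E(h\mid Z)\big]\big|\le\rho(X,Y\mid Z)\|f\|_2\|h\|_2.
\end{equation}
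Singular values multiply under tensor products. Hence, as Witsenhausen \cite{Wit} observed, independent triples $(X_i,Y_i,Z_i)$ satisfy
\begin{equation}\label{tensor}
\rho\big((X_i)_i,(Y_i)_i\mid(Z_i)_i\big)=\max_i\rho(X_i,Y_i\mid Z_i).
\end{equation}

\begin{lemma}\label{crit}
Let $(X,Y)$ have law proportional to $K(x,y)M(x)M'(y)$, where $M,M'$ are measures and $K\ge0$. Suppose that the kernel $K-1$ has norm at most $\eps$ as an operator $L^2(M')\to L^2(M)$. Suppose also that the row integrals $D(x)=\int K(x,\cdot)\,dM'$ and column integrals $D'(y)=\int K(\cdot,y)\,dM$ are $\gg1$ on the supports of $X$ and $Y$. Then $\rho(X,Y)\ll\eps$.
\end{lemma}

\begin{proof}
The conditional expectation operator is unitarily equivalent to the operator with kernel $D(x)^{-1/2}K(x,y)D'(y)^{-1/2}$ on the supports. This is within $O(\eps)$ of an operator of rank one.
\end{proof}

We shall bound norms by the Hilbert--Schmidt norm, or by Schur's test: a kernel whose absolute row and column integrals are at most $\eps$ has norm at most $\eps$. The next lemma is a linearised form of matrix scaling.

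\begin{lemma}\label{correct}
Let $k\le s$, and let $(X_1,\dots,X_k)$ have law $\pi$ with marginals $\pi_n$. For $m\ne n$, suppose that $\rho(X_m,X_n)\le1/(2k)$ and that $(X_m,X_n)$ has density $O(1)$ with respect to $\pi_m\times\pi_n$. Given real $f_n$ of $\pi_n$-mean zero, there are unique $h_n$ of $\pi_n$-mean zero such that $(1+\sum_nh_n)\pi$ has marginals $(1+f_n)\pi_n$. Moreover, $\|h_n\|_t\ll\max_m\|f_m\|_t$ for $t\in\{2,\infty\}$.
\end{lemma}

\begin{proof}
We must solve $h_n+\sum_{m\ne n}\E(h_m\mid X_n)=f_n$. The Neumann series does this in $L^2$. The bound for $t=\infty$ follows because $|\E(h_m\mid X_n)|\ll\|h_m\|_2$.
\end{proof}

\subsection{Kneser's theorems}
The following are \cite[S\"atze 1 and 2]{Kne}, in the form given in \cite[\S3]{Gri}.

\begin{lemma}\label{kneser}
Let $U,U'$ be $\sigma$-compact sets of positive measure in a compact abelian group $G$, with Haar probability measure $|\cdot|$.
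\begin{enumerate}
\item[(i)] If $|U+U'|<|U|+|U'|$, then the stabiliser $H$ of $U+U'$ is open, and $|U+U'|=|U+H|+|U'+H|-|H|$.
\item[(ii)] If $G$ is connected and $|U+U'|=|U|+|U'|<1$, then there are a continuous surjective homomorphism $\psi:G\to\T$ and arcs $J,J'$ such that $U=\psi^{-1}(J)$ and $U'=\psi^{-1}(J')$ up to null sets.
\end{enumerate}
\end{lemma}

\section{A measure on the solutions}

Write $y_n=c_nx_n^{e_n}$. First let $R$ be local. Call a solution to \eqref{main} \emph{admissible} if at most one coordinate lies in $\fm$ and, when the exponents are degenerate, $y_n\not\equiv u$ for all $n$. Let $\cV$ be the set of admissible solutions, and let $\mu_0$ be the uniform probability measure on $\cV$. There are $O(q^{s-3})$ inadmissible solutions over $\F$, or $O(q)$ in the degenerate case. By \eqref{weil},
\begin{equation}\label{sizeV}
|\cV|=(1+O(\Sigma))\fS|R|^{s-1},\qquad \fS=1+O(\delta).
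\end{equation}

\begin{lemma}\label{mix}
Let $R$ be local, and let $\mu=(1+O(\delta))\mu_0$ be a probability measure. Condition on the values of at most $s-3$ coordinates, and let $x_a,x_n$ be two of the others. In the conditional space, the following hold.
\begin{enumerate}
\item[(i)] We have $\rho(x_a,x_n)\ll\delta$.
\item[(ii)] Suppose that just three coordinates $x_a,x_n,x_b$ remain. Let $\phi(x)=\prod_{j\ne j(b)}\gamma_j(x^{i_j})$, where the additive characters $\gamma_j$ are not all trivial. Then $\E f(x_a)h(x_n)\phi(x_b)\ll\delta\|f(x_a)\|_2\|h(x_n)\|_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $k\ge3$ coordinates remain. Let $K(x_a,x_n)$ be $|R|^{3-k}$ times the number of admissible completions, regarded as a kernel on $L^2(R)$. By \eqref{weil} and \eqref{binary}, each of its row and column integrals is zero or $\gg1$. Here we use that a solution with two coordinates in $\fm$ is inadmissible.

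Call a kernel \emph{negligible} if it has norm $O(\delta)$. A bounded kernel supported on a set of measure $O(1/q)$ is negligible. If $k\ge4$, then $K\ll1$, and $K=1+O(\delta)$ outside such a set. So $K-1$ is negligible.

Now let $k=3$, and write the equation as $y_a+y_n+y_b=u'$. Let $K^\phi$ be the sum of $\phi(x_b)$ over admissible completions, so that $K^1=K$. Terms with $x_b\in\fm$ occur only when $x_a$ and $x_n$ are units, so by Schur's test they contribute a kernel of norm $O(1/q)$. The remaining kernel is bounded, and outside a set of measure $O(1/q)$ it equals
\[
\one_{R^\times}(x_a)\one_{R^\times}(x_n)\Phi(u'-y_a-y_n),\qquad\text{where }\ \Phi(y)=\sum_{x\in R^\times:\ c_bx^{e_b}=y}\phi(x).
\]
By Lemma \ref{charsum}, all Fourier coefficients of $\Phi$ are $O(\delta)$ in case (ii). The same is true of $\Phi-1$ when $\phi=1$. The power maps are at most $i_r$-to-one on units, so $K-1$ is negligible, as is $K^\phi$ in case (ii).

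Replacing $\mu_0$ by $\mu$ changes these kernels by $O(\delta K)$ pointwise, which is negligible. Lemma \ref{crit} gives (i), and the normalisation in its proof gives (ii).
\end{proof}

Let $\mathcal X_n=R$, except that $\mathcal X_n=\{x:c_nx^{e_n}\not\equiv u\}$ in the degenerate case. An admissible solution has at least two unit coordinates. So under $\mu_0$, the density of $x_n$ with respect to the uniform measure on $\mathcal X_n$ depends only on $\bar y_n$. By \eqref{weil} and \eqref{binary}, this density is $1+O(\delta)$. If $s\ge4$, then it is $1+O(1/q)$ unless $y_n\equiv u$. In all cases its variance is $O(\Sigma)$.

Apply Lemma \ref{correct} to $(\bar y_1,\dots,\bar y_s)$, as Lemma \ref{mix}(i) permits. We obtain a probability measure $\mu=Z\mu_0$ under which each $x_n$ is uniform on $\mathcal X_n$. Here $Z$ depends only on $\bar y_1,\dots,\bar y_s$, and
\begin{equation}\label{Zbounds}
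Z=1+O(\delta),\qquad \E_{\mu_0}(Z-1)^2\ll\Sigma.
\end{equation}

For general $R$, let $\cV,\mu_0,\mu$ and $Z$ be the products of the local objects. We record three properties of $\mu$.
\begin{itemize}
\item Each $x_n$ is within $O(\Sigma^*)$ of uniform in total variation.
\item Given $y_1,\dots,y_s$, the $x_n$ are independent and uniform on their fibres.
\item Both parts of Lemma \ref{mix} hold. For (i) this is \eqref{tensor}. In (ii), the relevant operator is a tensor product of contractions, one of which has norm $O(\delta)$.
\end{itemize}

\begin{lemma}\label{count}
For $2\le m\le\sqrt q$, the number of solutions in $A^s$ is at least
\[
\mu(A^s)^{m/(m-1)}e^{-O(m\Sigma)}\fS|R|^{s-1},
\]
and $\fS>0$.
\end{lemma}

\begin{proof}
In each local factor, \eqref{Zbounds} gives $Z^m=1+m(Z-1)+O(m^2(Z-1)^2)$. Hence $\E_{\mu_0}Z^m\le e^{O(m^2\Sigma)}$ globally. By H\"older's inequality, $\mu(A^s)\le\mu_0(A^s)^{1-1/m}e^{O(m\Sigma)}$. Now apply \eqref{sizeV} in each factor.
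\end{proof}

\section{An inverse theorem}

This section is devoted to the following estimate, which is uniform in $R$.

\begin{theorem}\label{inverse}
Let $f_1,\dots,f_s:R\to\mathbb C$ be bounded by $1$. Then, for each $n$,
\[
\big|\E_\mu f_1(x_1)\cdots f_s(x_s)\big|^2\le\max_\gamma\big|\E_\mu f_n(x_n)\gamma(x_n^{e_n})\big|^2+O(\delta),
\]
where $\gamma$ runs over the additive characters of $R$.
\end{theorem}

\subsection{Successors}
A \emph{pair} is the joint law of two $R$-valued random variables $(X,Y)$. For $f:R\to\mathbb C$ bounded by $1$, let
\[
N_f(X,Y)=\sup|\E f(X)h_1(Y)h_2(X+Y)|,
\]
subject to $\|h_1(Y)\|_2,\|h_2(X+Y)\|_2\le1$. If $Y$ is uniform and independent of $X$, then this is the norm of a convolution operator, namely $\max_\gamma|\E f(X)\gamma(X)|$. We shall deform the pair $(y_1,y_2)$ into one of this kind.

Suppose that $(X,Y)$ extends to a triple $(X,X',Y)$ whose law is symmetric in $X$ and $X'$. Put
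\[
T=Y+X,\qquad T'=Y+X',\qquad V=Y+X+X'.
\]
If $\rho(X,X'\mid Y)\le\eps$ and $\rho(X,X'\mid V)\le\eps$, then we call $(X',T)$ a \emph{successor} of $(X,Y)$ at cost $\eps$. The law of the first variable is unchanged. By \eqref{tensor}, a product of successors at cost $\eps$ is a successor of the product pair, at the same cost.

\begin{lemma}\label{succ}
In this situation, $N_f(X,Y)^2\le N_f(X',T)^2+2\eps$.
\end{lemma}

\begin{proof}
Let $\|h(T)\|_2\le1$. We apply \eqref{condcor} twice, first given $Y$ and then given $V$. The second application uses $T=V-X'$ and $T'=V-X$. We obtain
\begin{align*}
\|\E(f(X)h(T)\mid Y)\|_2^2&\le\big|\E f(X)h(T)\overline{f(X')h(T')}\big|+\eps\\
&\le\|\E(f(X')\overline{h(T)}\mid V)\|_2^2+2\eps.
\end{align*}
Since $V=X'+T$, the last norm is at most $N_f(X',T)$. Now take the supremum over $h$.
\end{proof}

\subsection{Removing the weights}
In this subsection and the next, $R$ is local. A \emph{mask} is a bounded non-negative function of the residue that equals $1$ at all but $O(1)$ residues. A pair is \emph{standard} if its density on $R^2$ is
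\begin{equation}\label{standard}
(\nu m_1)(x)\,(\alpha m_2)(y)\,(\beta m_3)(x+y)\,w(x,y),
\end{equation}
with the following data. The functions $\nu,\alpha,\beta$ are weights, $\nu$ having centre $0$, and $m_1,m_2,m_3$ are masks. The function $w$ vanishes on $O(1)$ residue classes $(\bar x,\bar y)$ and is $1+O(\delta)$ elsewhere. It vanishes on every class where two of the three weights are evaluated at their centres.

\begin{lemma}\label{step}
A standard pair has a standard successor at cost $O(\delta)$, with data
\[
\alpha'=\beta,\qquad\beta'=1,\qquad m_2'=m_3g_1,\qquad m_3'(t)=\one_{t\not\equiv t_0}.
\]
Here $t_0$ is the centre of $\beta$, and $g_1$ is a mask which is $1$ if $\alpha=1$. If $\beta=1$, then $m_3'=1$ and $w'$ has no zeros.
\end{lemma}

\begin{proof}
Conditions involving $t_0$ are to be ignored if $\beta=1$. Define masks
\[
g_0(y)=g(\nu,\beta(\cdot+y)),\qquad g_1(t)=g(\nu,\alpha(t-\cdot)),\qquad g_2(x)=g(\alpha,\beta(\cdot+x)).
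\]
By Lemma \ref{three} and the vanishing of $w$, they are at least $1$ on the supports of $Y$, $X+Y$ and $X$, respectively. A product of weights, at most one of which is at its centre, has bounded average over a coset of $\fm$. Consequently
\[
D(y):=\E_x(\nu m_1)(x)(\beta m_3)(x+y)w(x,y)=g_0(y)+O(\delta),
\]
and $D(y)=0$ if $g_0(y)=0$. Moreover, given $Y=y$, each residue of $X$ has probability $O(1/q)$.

Given $Y=y$, take two independent copies $X,X'$ and condition on $y+X+X'\not\equiv t_0$. For each value of either variable, this removes an event of probability $O(1/q)$. By Lemmas \ref{crit} and \ref{correct}, we can restore the original marginals by multiplying the law by a factor $1+O(1/q)$. This factor is symmetric, by uniqueness. The resulting triple has $\rho(X,X'\mid Y)\ll1/q$.

Fix $v\not\equiv t_0$. The density of $(X,X',V)$ at $(x,x',v)$ is $K(x,x')M(x)M(x')$, where $y=v-x-x'$ and
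\begin{align*}
M(x)&=(\nu m_1)(x)(\beta m_3)(v-x),\\
K(x,x')&=\frac{(\alpha m_2)(y)}{D(y)}\,w(x,y)w(x',y)(1+O(1/q)).
\end{align*}
We take $K=0$ if $D(y)=0$. The two weights in $M$ have different centres, so the measure with density $M$ gives mass $O(1/q)$ to each coset.

For all but $O(1)$ residues $\bar y$, we have $K=\bar\alpha(y)+O(\delta)$. Each remaining residue contributes $O(1/q)$ to any row or column integral of $K$. This is clear unless $\bar y$ is the centre of $\alpha$. In that case $K\ne0$ forces $x'\not\equiv0$ and $v-x'=x+y\not\equiv t_0$. So $M(x')\ll1$, while $\alpha$ has average $1$ on the coset. Thus $K-\bar\alpha(v-x-x')$ has absolute row and column integrals $O(\delta)$.

The kernel $\bar\alpha(v-x-x')-1$ has norm $O(\delta)$ on $L^2(M)$. Indeed, the Fourier coefficients of $\bar\alpha-1$ are $O(\delta)$, and sending $f$ to the coset averages of $fM$ is a bounded map $L^2(M)\to L^2(\F)$. Hence $K-1$ has norm $O(\delta)$. By Lemma \ref{three}, the row integral of $K$ at $x$ is
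\begin{equation}\label{row}
\E_{z\in\F}\,\bar\nu(z)\bar\alpha(v-x-z)\bar\beta(v-z)+O(\delta)=g_1(v-x)g_2(x)+O(\delta).
\end{equation}
On the support of the triple, $v-x$ is a value of $T'$ and $x$ is a value of $X$, so \eqref{row} is $\gg1$. Lemma \ref{crit} now gives $\rho(X,X'\mid V)\ll\delta$.

The successor has the law of $(X,T')$. Its density at $(x,t)$ is $M(x)$ times the row integral, with $v=x+t$, and it vanishes when $g_1(t)g_2(x)=0$. It therefore equals
\[
(\nu m_1g_2)(x)\,(\beta m_3g_1)(t)\,\one_{x+t\not\equiv t_0}\,(1+O(\delta)).
\]
This is standard, since it vanishes when $x\equiv0$ and $t\equiv t_0$.
\end{proof}

After two applications of Lemma \ref{step}, we have $\alpha=\beta=m_3=1$. After a third, also $m_2=1$, and the density is $(\nu m_1)(x)(1+O(\delta))$, for some mask $m_1$.

\subsection{Nearly independent pairs}

\begin{lemma}\label{chain}
A standard pair has an infinite chain of successors, the $k$th at cost $O(\delta2^{-k/4})$. Their densities, with respect to the product of the law of $X$ and the uniform measure, tend to $1$.
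\end{lemma}

\begin{proof}
After three steps, this density is $1+\eta(x,y)$, where $\eps:=\|\eta\|_\infty\ll\delta$ and $\E_y\eta(x,y)=0$ for every $x$. From now on, take $X,X'$ to be conditionally independent given $Y$. With $\eta_0(y)=\E\eta(X,y)$, the triple has relative density
\[
\frac{(1+\eta(x,y))(1+\eta(x',y))}{1+\eta_0(y)}=1+O(\eps).
\]
The cost is $O(\eps)$, by Lemma \ref{crit}. The successor has $\eta'=(P+Q)\eta+O(\eps^2)$, where
\[
P\eta(x',t)=\E\eta(x',t-X),\qquad Q\eta(x',t)=\E[\eta(X,t-X)-\eta_0(t-X)].
\]
These operators are bounded in the supremum norm, and preserve the property of having mean zero in the second variable.

The law of $X$ is within $O(\delta)$ of that with density $\bar\nu$ in total variation, and $\|\bar\nu*\bar\nu-1\|_2\ll\delta$ by Parseval. Therefore $\|P^2\|\ll\delta$ on our space of functions. Next, $Q$ maps into the functions of the second variable alone. These are preserved by $P$ and annihilated by $Q$, so $QP^kQ=0$ for all $k\ge0$. Every non-zero word of length four in $P,Q$ thus contains $P^2$, whence $\|(P+Q)^4\|\ll\delta$. The successive values of $\eps$ satisfy
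\[
\eps_{k+1}\ll\eps_k,\qquad\eps_{k+4}\ll(\delta+\eps_k)\eps_k.
\]
As $q$ is large, $\eps_{k+4}\le\eps_k/2$, and the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{inverse}}
We may take $n=1$. Let $F_m(y)$ be the average of $f_m$ over $\{x:c_mx^{e_m}=y\}$, so that the correlation in question is $\Lambda=\E_\mu\prod_mF_m(y_m)$. Put $X=y_1$, $Y=y_2$ and $T=X+Y$.

In each local factor, $(X,Y)$ is standard, with $\nu$ and $\alpha$ counting the preimages of $y_1$ and $y_2$. If $s=3$, then $\beta(t)$ counts the solutions to $y_3=u-t$, and the masks impose the extra conditions of the degenerate case. If $s\ge4$, then $\beta=1$. The mask $m_3$ is supplied by \eqref{binary} when $s=4$, and equals $1$ when $s\ge5$, by \eqref{weil}.

We claim that $\rho((y_1,y_2),(y_3,\dots,y_s)\mid T)\ll\delta$. This is trivial for $s=3$. For $s\ge4$ we may work locally. Given $T=t$, choose $(x_1,x_2)$ and $(x_3,\dots,x_s)$ independently and uniformly among the solutions to their respective equations that have at most one coordinate in $\fm$. By \eqref{weil} and \eqref{binary}, each has such a coordinate with probability $O(1/q)$. The conditional law under $\mu$ is obtained by deleting the event that both do, and multiplying by $1+O(\delta)$. The claim follows from Lemma \ref{crit}.

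By \eqref{condcor}, we have $\Lambda=\E F_1(X)F_2(Y)H(T)+O(\delta)$ for some $H$ bounded by $1$. Hence $|\Lambda|^2\le N_{F_1}(X,Y)^2+O(\delta)$. Take the product of the local chains from Lemma \ref{chain}, and apply Lemma \ref{succ} repeatedly. The total cost is $O(\delta)$. Since $R$ is finite, the values of $N_{F_1}$ converge to $\max_\gamma|\E F_1(X)\gamma(X)|$. This is the maximum in the statement, as $c_1$ is a unit. \qed

\section{Compact limits}

\subsection{The limiting problem}\label{limit}
Consider a sequence of instances $(R,c_1,\dots,c_s,u,A)$ with
\[
q\to\infty,\qquad\Sigma^*\to0,\qquad\mu(A^s)\to0,\qquad\liminf d(A)>0.
\]
We suppress the index. Limits, and the phrase `almost all', refer to a fixed non-principal ultrafilter.

Let $\Gamma^*$ be the ultraproduct of the groups of additive characters. By Lemma \ref{charsum} and Bessel's inequality, only countably many $\gamma\in\Gamma^*$ have $\lim\E_x\one_A(x)\gamma(x^{i_j})\ne0$ for some $j$. Let $\Gamma$ be a countable subgroup containing these, and closed under the maps $\gamma\mapsto\gamma(c_n^{\pm1}\,\cdot)$. Its dual $G$ is a compact metrisable group, with Haar probability measure $|\cdot|$. Each $c_n$ acts as an automorphism of $G$, and $\gamma\mapsto\lim\gamma(u)$ defines a point of $G$, which we also call $u$.

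A finitely generated abelian group is finitely presented. Hence, after choosing representatives for generators, any finitely generated subgroup of $\Gamma$ maps homomorphically to the character group of almost every $R$. A trigonometric polynomial $P$ on $G^r$ thus gives a function on $R^r$, also denoted by $P$, whose values are among those of the original. By Lemma \ref{charsum}, $\lim\E_xP(x^{i_1},\dots,x^{i_r})=\int P$.

The left-hand side of \eqref{defF} below therefore lies in $[0,\int P]$ whenever $P\ge0$. By the Riesz representation theorem, there is $F:G^r\to[0,1]$ such that
\begin{equation}\label{defF}
\lim\E_x\one_A(x)P(x^{i_1},\dots,x^{i_r})=\int FP
\end{equation}
for all $P$. Let $F_j:G\to[0,1]$ be its $j$th marginal, and let $W_j=\{F_j>0\}$. Then
\begin{equation}\label{prodW}
\lim d(A)=\int F\le|W_1|\cdots|W_r|.
\end{equation}

\begin{lemma}\label{avoid}
There are $\sigma$-compact sets $U_n\subseteq c_nW_{j(n)}$ such that $|U_n|=|W_{j(n)}|$ and $u\notin U_1+\dots+U_s$.
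\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{counting}
\lim\mu(A^s)=\int_{c_1w_1+\dots+c_sw_s=u}\ \prod_nF_{j(n)}(w_n).
\end{equation}
Choose trigonometric polynomials $0\le P_j\le1$ with $\|F_j-P_j\|_1\le\eps$. For every $\gamma\in\Gamma^*$,
\[
\big|\lim\E_x(\one_A(x)-P_j(x^{i_j}))\gamma(x^{i_j})\big|\le\eps.
\]
This follows from \eqref{defF} if $\gamma\in\Gamma$, and the limit is zero otherwise. By Theorem \ref{inverse}, we may replace each $\one_A(x_n)$ by $P_{j(n)}(x_n^{e_n})$, with a total error of at most $s\eps$ in the limit.

It remains to check that $\E_\mu\prod_n\gamma_n(y_n)\to0$ unless the characters $\gamma_n$ are all equal. Using the equation, we may assume that $\gamma_b$ is trivial and $\gamma_a$ is not. Reveal the coordinates other than $x_a,x_b$ one at a time. By Lemma \ref{mix}(i), each step changes the conditional expectation of $\gamma_a(y_a)$ by $O(\delta)$ in $L^2$. Its initial value is $O(\delta+\Sigma^*)$, so \eqref{counting} follows.

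Since $\mu(A^s)\to0$, the convolution of the indicators of the sets $c_nW_{j(n)}$ vanishes at $u$. Choose shrinking symmetric neighbourhoods of $0$ along which almost every point of each of these sets has density $1$. Let $U_n$ be a $\sigma$-compact set of such points, of full measure. If $w_n\in U_n$ for all $n$, then $\one_{U_1}*\one_{U_2}$ is positive at $w_1+w_2$, and hence on a neighbourhood of it. Every neighbourhood of $w_n$ meets $U_n$ in positive measure, so the full convolution is positive at $w_1+\dots+w_s$. This point is therefore not $u$.
\end{proof}

Suppose that $\sum_n|U_n|>1$. As $U_1+\dots+U_{s-1}$ is disjoint from $u-U_s$, Lemma \ref{kneser}(i) applies to some partial sum. So the stabiliser $H$ of $U_1+\dots+U_s$ is open, and its index $Q$ is at least $2$. In $G/H$, the images $\bar U_n$ have an aperiodic sum that is not the whole group. Repeated use of Lemma \ref{kneser}(i) in this finite group gives
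\begin{equation}\label{finiteK}
\sum_n(\#\bar U_n-1)\le Q-2.
\end{equation}
Moreover, the annihilator of $H$ in $\Gamma$ has order $Q$, so $Q$ divides $|R|$ for almost all $R$.

If instead $\sum_n|U_n|\le1$, then $\sum_jk_j|W_j|\le1$. By the AM--GM inequality,
\begin{equation}\label{amgm}
|W_1|\cdots|W_r|\le\theta,
\end{equation}
with equality only if $|W_j|=1/(rk_j)$ for all $j$.

\subsection{Dense Fermat in small characteristic}
We now prove Theorem \ref{thm2}. By Lemma \ref{count} with $m=2$, it suffices to show that $\mu(A^s)\gg_\kappa1$ when $q^{-1}+\Sigma^*$ is small in terms of $\kappa$. If this fails, then there is a sequence as in \S\ref{limit} with $d(A)\ge\Theta(|R|)+\kappa$.

In the case \eqref{finiteK}, put $a_j=\min_{n\in I_j}\#\bar U_n$. Then $\prod_j|W_j|\le\prod_j(a_j/Q)\le\Theta(|R|)$ for almost all $R$. In the case \eqref{amgm}, the choice $Q=|R|$ and $a_j=\lfloor Q/(rk_j)\rfloor$ shows that $\theta\le\lim\Theta(|R|)$. Either conclusion contradicts \eqref{prodW}. \qed

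\subsection{Stability}
Given non-zero additive homomorphisms $\psi_j:R\to\T$ and points $b_j\in\T$, define $z_j(x)\in[-1/2,1/2)$ by
\[
z_j(x)\equiv\psi_j(x^{i_j})-b_j\pmod 1.
\]
Given signs $\sigma_1,\dots,\sigma_s\in\{\pm1\}$, put $\zeta_n=\sigma_nz_{j(n)}$. Let $\ell_n=1/(rk_{j(n)})$, so that $\ell_n\le1/2$ and $\sum_n\ell_n=1$. Let
\[
B_0=\{x\in R:|\zeta_n(x)|\le\ell_n/2\ (1\le n\le s)\}.
\]

\begin{prop}\label{stab}
For each $\eta>0$ there is $\eta'>0$ with the following property. If $\Delta\le\eta'$, $d(A)\ge\theta$ and $\mu(A^s)\le\eta'$, then these data can be chosen so that $d(A\triangle B_0)\le\eta$ and every solution to \eqref{main} satisfies
\begin{equation}\label{tau}
\zeta_1(x_1)+\dots+\zeta_s(x_s)\equiv\tau\pmod1,
\end{equation}
for a fixed real $\tau$ with $|\tau-1/2|\le\eta$.
\end{prop}

\begin{proof}
Take a sequence of counterexamples with $\eta'\to0$. As $p\to\infty$, the group $\Gamma$ is torsion-free. So $G$ is connected, and has no proper open subgroup. Hence \eqref{amgm} holds, and by \eqref{prodW} it holds with equality. It follows that $|U_n|=\ell_n$, and that $F$ is the indicator of $W_1\times\dots\times W_r$ almost everywhere.

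For $n\ne1$, we have $|U_1+U_n|=\ell_1+\ell_n<1$. Indeed, a smaller value is ruled out by Lemma \ref{kneser}(i), and a larger one would force $U_1+\dots+U_s=G$. So Lemma \ref{kneser}(ii) applies. A set $\psi^{-1}(J)$ with $0<|J|<1$ determines $\psi$ up to sign, because its largest non-trivial Fourier coefficients occur precisely at $\pm\psi$. There are therefore a single $\psi$ and arcs $J_n$ of length $\ell_n$ such that $U_n=\psi^{-1}(J_n)$ up to null sets. The convolution of the $\one_{J_n}$ vanishes at $\psi(u)$, so $\psi(u)$ is $1/2$ plus the sum of the midpoints of the arcs.

For each $n\in I_j$, we have $W_j=(\psi\circ c_n)^{-1}(J_n)$ up to a null set. By the same uniqueness, there are $\psi_j,b_j$ and signs such that $\psi\circ c_n=\sigma_n\psi_j$ and $J_n$ has midpoint $\sigma_nb_j$. The homomorphisms $\psi,\psi_j$ correspond to non-trivial elements of $\Gamma$, so they have representatives satisfying the same relations on almost every $R$. Applying $\psi$ to \eqref{main} gives \eqref{tau}, with $\tau\to1/2$.

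Finally, approximate the indicator of a product of arcs from above and below by trigonometric polynomials. Then \eqref{defF} shows that $d(A\cap B_0)$, $d(B_0)$ and $d(A)$ all tend to $\theta$. Almost all members of the sequence thus satisfy the conclusion, which is a contradiction.
\end{proof}

\section{Dense Fermat over finite rings}

\subsection{A comparison lemma}
Fix coordinates $z_1,\dots,z_r$ as above. A \emph{box} is a subset of $R$ obtained by restricting each $z_j$ to an interval, and its \emph{volume} is the product of their lengths. An \emph{$n$-cylinder} is a box in which $z_{j(n)}$ is unrestricted.

The indicator of a box lies between two trigonometric polynomials in the restricted coordinates with the following properties. They have degree less than $p$ in each variable, their constant terms are within $O(1/p)$ of the volume, and their coefficients have absolute sum $O((\log p)^r)$. To see this, take Selberg's majorants and minorants $S_j^\pm$ of the intervals \cite[Chapter 1]{Mon}, and use
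\[
\prod_jS_j^+\qquad\text{and}\qquad\prod_jS_j^+-\sum_j(S_j^+-S_j^-)\prod_{i\ne j}S_i^+.
\]

Since $h\psi_j\ne0$ for $0<|h|<p$, Lemma \ref{charsum} shows that the density of a box is its volume plus $O(\Delta)$. Likewise, let $\mu'$ be $\mu$ conditioned on all coordinates except $x_a,x_n,x_b$, and let $\cC$ be a $b$-cylinder of volume $v$. If $\mathcal E$ and $\mathcal E'$ are events depending only on $x_a$ and $x_n$ respectively, then Lemma \ref{mix} gives
\begin{equation}\label{cyl}
\mu'(\mathcal E,\ \mathcal E',\ x_b\in\cC)=v\,\mu'(\mathcal E)\mu'(\mathcal E')+O\big(\Delta\sqrt{\mu'(\mathcal E)\mu'(\mathcal E')}\big).
\end{equation}

\begin{lemma}\label{compare}
There are $c_0\in(0,1)$ and $C_0>0$, depending only on the exponents, with the following property. Let $C_0\Delta\le\lambda\le1$ and $a\ne b$. Let $\cC_a,\cC_b$ be an $a$-cylinder and a $b$-cylinder, of volumes $v_a,v_b\ge\theta$. For $n\ne a,b$, let $T_n\subseteq A$ have density at least $\lambda$. Let $T_a\subseteq A\cap\cC_a$ and $W\subseteq R$ satisfy
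\[
\frac{d(T_a)}{v_a}\ge\frac65\cdot\frac{d(W)}{v_b}+\lambda.
\]
Suppose that every solution with $x_n\in T_n$ for all $n\ne b$, and with $x_b\in\cC_b$, has $x_b\in A\cup W$. Then $\mu(A^s)\ge c_0\lambda^{s-1}$.
\end{lemma}

\begin{proof}
If $d(W)<v_b\lambda/4$, then enlarge $W$ so that its density lies between $v_b\lambda/4$ and $v_b\lambda/2$. This is possible since $1/|R|\le\Delta$. All of our sets now have density $\gg\lambda$, and
\[
v_bd(T_a)\ge\tfrac65v_ad(W).
\]
Put $T_b=W$ and $\eps=1/(1000s)$. For large $C_0$, the probability of each event $x_m\in T_m$ is within a factor $1\pm\eps$ of $d(T_m)$.

Fix $n\ne a,b$, and reveal the $s-3$ coordinates other than $x_a,x_n,x_b$ one at a time. Suppose that an event $x_m\in T_m$, with $x_m$ not yet revealed, has conditional probability $\pi\gg\lambda$ before we reveal another coordinate $x_k$. By Lemma \ref{mix}(i), its new conditional probability has variance $O(\delta^2\pi)$. By Chebyshev's inequality, it differs from $\pi$ by more than $\eps\pi$ with probability $O(\delta^2/\lambda)=O(\lambda/C_0^2)$. So with conditional probability at least $\lambda/2$, we have $x_k\in T_k$ and no such deviation occurs.

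Thus, with probability $\gg\lambda^{s-3}$, every revealed coordinate lies in its set, and each of the three remaining events has conditional probability within one per cent of its density. Let $\mu'$ be the conditional measure for such an outcome. The $\mu'$-probability that $x_a,x_n,x_b\in A$ is at least
\[
\mu'(x_n\in T_n,\ x_a\in T_a,\ x_b\in\cC_b)-\mu'(x_n\in T_n,\ x_a\in\cC_a,\ x_b\in W).
\]
In each term, the error in \eqref{cyl} is $O(1/C_0)$ times the main term. The difference is therefore at least
\[
d(T_n)\big(0.95\,v_bd(T_a)-1.05\,v_ad(W)\big)\gg\lambda^2.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}
We choose four constants in turn, each sufficiently extreme in terms of the exponents and its predecessors: small $\xi$, small $\eta$, small $c'$, and large $C$. Implied constants do not depend on these until the last paragraph of the proof. Put $\lambda=c'\kappa$, so that $\lambda\ge C_0\Delta$. Assume for a contradiction that
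\begin{equation}\label{few}
\mu(A^s)<c_0\lambda^{s-1}.
\end{equation}
Then Proposition \ref{stab} applies, and we adopt the coordinates that it provides.

\subsubsection*{Step 1: few elements lie far from $B_0$}
Let
\[
A'=\{x\in A:|\zeta_n(x)|\le\ell_n/2+\xi\ (1\le n\le s)\}.
\]
We claim that $d(A\setminus A')\ll\lambda/\xi$. Put $\xi'=\xi/(2s^2)$. If the claim fails, then there are an index $k$ and a number $t_k$, with $\ell_k/2+\xi\le|t_k|\le1/2$, such that $T_k=\{x\in A:|\zeta_k(x)-t_k|\le\xi'\}$ has density at least $\lambda$.

Modulo $1$, the number $\tau-t_k$ is within $1/2-|t_k|+\eta\le\sum_{n\ne k}\ell_n/2-\xi/2$ of zero. We can therefore choose $t_n$, for $n\ne k$, with
\[
|t_n|\le\frac{\ell_n}2-\frac\xi{2s},\qquad t_1+\dots+t_s\equiv\tau\pmod1.
\]
Choose distinct $a,b\ne k$. For $n\ne b,k$, the set $T_n=\{x\in A\cap B_0:|\zeta_n(x)-t_n|\le\xi'\}$ has density $\gg\xi$. Let $\cC_a,\cC_b$ be the cylinders obtained from $B_0$ by dropping the relevant constraint, and let $W=B_0\setminus A$, so that $d(W)\le\eta$.

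If a solution has $x_n\in T_n$ for all $n\ne b$, then \eqref{tau} gives $|\zeta_b(x_b)-t_b|\le s\xi'$. If also $x_b\in\cC_b$, then $x_b\in B_0\subseteq A\cup W$. Lemma \ref{compare} now contradicts \eqref{few}, which proves the claim.

\subsubsection*{Step 2: an upper bound for the holes}
Let $z_j^+$ be the largest number, and $z_j^-$ the smallest, for which the sets
\[
\{x\in A':z_j(x)\ge z_j^+\}\qquad\text{and}\qquad\{x\in A':z_j(x)\le z_j^-\}
\]
have density at least $\lambda$. Let $B$ be the box with intervals $[z_j^-,z_j^+]$, and put $[\zeta_n^-,\zeta_n^+]=\sigma_n[z_{j(n)}^-,z_{j(n)}^+]$. By the definition of $A'$, and since $d(B_0\setminus A)\le\eta$, we have $|\zeta_n^\pm\mp\ell_n/2|\le\xi$. Also $d(A\setminus B)\ll\lambda/\xi$, by Step 1. Define
\[
D^+=\sum_n\zeta_n^+-\tau,\qquad D^-=\tau-1-\sum_n\zeta_n^-,\qquad D=D^++D^-.
\]
Then $|D^\pm|\le(s+1)\xi$ and $\sum_jk_j(z_j^+-z_j^-)=1+D$. By the AM--GM inequality, $B$ has volume at most $\theta(1+D)^r$. Consequently
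\begin{equation}\label{upper}
d(B\setminus A)\le\theta(1+D)^r-\theta-\kappa+O(\lambda/\xi)\le(1+O(\xi))r\theta D-\kappa/2.
\end{equation}
In particular, $D>0$.

\subsubsection*{Step 3: a lower bound for the holes}
Put $\omega=3s\xi$. Let $\cC_n$ be the $n$-cylinder defined by $z_i^-+\omega<z_i<z_i^+-\omega$ for all $i\ne j(n)$. Its volume is $v_n=(1+O(\xi))r\theta k_{j(n)}$. Define
\[
S_n^\pm=\{x\in B\cap\cC_n:|\zeta_n(x)-\zeta_n^\pm|\le\omega\},\qquad h_n^\pm=d(S_n^\pm\setminus A)/v_n.
\]
The unordered pair $\{S_n^+,S_n^-\}$ depends only on $j(n)$, and the $2r$ sets that arise are disjoint subsets of $B$. Hence
\begin{equation}\label{holes}
d(B\setminus A)\ge\sum_n\frac{v_n}{k_{j(n)}}(h_n^++h_n^-)=(1+O(\xi))r\theta\sum_n(h_n^++h_n^-).
\end{equation}

We claim that, whenever $a\ne b$,
\begin{equation}\label{pair}
D^\pm\le\tfrac65(h_a^\pm+h_b^\pm)+O(\lambda).
\end{equation}
By symmetry, it suffices to treat the upper sign, and we may assume that $D^+>0$. Put $W=S_b^+\setminus A$ and
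\begin{align*}
T_n&=\{x\in A':\zeta_n(x)\ge\zeta_n^+\}\qquad(n\ne a,b),\\
T_a&=\{x\in A\cap\cC_a:\zeta_a^+-D^+\le\zeta_a(x)\le\zeta_a^+\}.
\end{align*}
Then $d(T_n)\ge\lambda$ for $n\ne a,b$, and $d(T_a)/v_a\ge D^+-h_a^+-O(\Delta)$. If a solution has $x_n\in T_n$ for all $n\ne b$, then \eqref{tau} gives
\[
\zeta_b(x_b)\equiv\zeta_b^+-D^+-\sum_{n\ne b}(\zeta_n(x_n)-\zeta_n^+)\pmod1.
\]
The summand with $n=a$ lies in $[-D^+,0]$, and the others lie in $[0,2\xi]$. So $\zeta_b(x_b)\in[\zeta_b^+-\omega,\zeta_b^+]$. If also $x_b\in\cC_b$, then $x_b\in S_b^+\subseteq A\cup W$. By Lemma \ref{compare} and \eqref{few}, we must have $d(T_a)/v_a<\frac65h_b^++\lambda$. This proves \eqref{pair}.

Summing \eqref{pair} over the three pairs in $\{1,2,3\}$ gives $\sum_nh_n^\pm\ge\frac54D^\pm-O(\lambda)$. By \eqref{holes},
\[
d(B\setminus A)\ge\big(\tfrac54+O(\xi)\big)r\theta D-O(\lambda).
\]
This is incompatible with \eqref{upper}, as $D>0$ and both $\xi$ and $\lambda/\kappa$ are small.

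We conclude that $\mu(A^s)\gg\kappa^{s-1}$. Apply Lemma \ref{count} with $m=2+\log(1/\kappa)$, which is at most $\sqrt q$ since $\kappa\ge q^{-1/2}$. We have $\mu(A^s)^{1/(m-1)}\gg1$, and $m\ll\log(1/\kappa)$ because $\kappa\le1-\theta$. The number of solutions in $A^s$ is therefore
\[
\gg\kappa^{s-1+O(\Sigma)}\,\fS\,|R|^{s-1}.
\]
After increasing $C$ if necessary, this is Theorem \ref{thm1}. \qed

\end{document}
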